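# The Rate of Escape of the Favourite Sites of Planar Simple Random Walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an integral test for the distance between the origin and the favourite (i.e. most visited) sites of simple random walk on $\mathbb Z^2$. For non-increasing $\varepsilon$, a favourite site lies within distance $\varepsilon(t)\sqrt t$ of the origin at infinitely many times $t$ if and only if $\sum_t t^{-1}\varepsilon(t)^2\log(1/\varepsilon(t))=\infty$. The critical rate is thus $\sqrt t/(\sqrt{\log t}\,\log\log t)$. This answers a question of Hao, Li, Okada and Zheng.

**Key Words:** Planar random walk, local time, favourite sites, rate of escape, integral test

## 1. Introduction and Main Result.

Let $S(t)$, $t\in\mathbb Z_+$, be simple symmetric random walk on $\mathbb Z^2$ started from $0$. Its *local time*, *maximal local time* and set of *favourite sites* are
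$$L(t,x):=\#\{0\le s\le t:S(s)=x\},\qquad M(t):=\max_xL(t,x),\qquad \mathcal K(t):=\{x:L(t,x)=M(t)\}.$$
The walk is recurrent, yet its favourite sites tend to infinity. Hao, Li, Okada and Zheng (2024) list as open the following

**Question:** How fast do the favourite sites of the planar walk escape to infinity?

The study of favourite sites goes back to Erdős and Révész (1984) and Bass and Griffin (1985). Shi and Tóth (2000) give a survey. The results closest to ours are these.

- On $\mathbb Z$, Tóth (2001) proves that eventually there are at most three favourite sites, and Ding and Shen (2018) prove that three occur infinitely often. Hao, Li, Okada and Zheng (2024) prove both statements on $\mathbb Z^2$.
- On $\mathbb Z$, Bass and Griffin (1985) prove that the favourite sites are transient. By Lifshits and Shi (2004) and Bass (2023), the rate of escape is $\sqrt t/(\log t)^{1+o(1)}$.
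- On $\mathbb Z^2$, Dembo, Peres, Rosen and Zeitouni (2001) prove the conjecture $M(t)\sim(\log t)^2/\pi$ of Erdős and Taylor (1960). They also show that the favourite sites are at distance $t^{1/2+o(1)}$ from the origin. We know of no sharper almost sure lower bound on this distance.

We answer the question by an exact criterion.

**Theorem 1.** *Let $\varepsilon:\mathbb N\to(0,1/2]$ be non-increasing, and consider the series*
$$\sum_{t\ge1}\frac{\varepsilon(t)^2}{t}\log\frac1{\varepsilon(t)}.\tag{1.1}$$
*(i) If it converges, then almost surely $\min_{x\in\mathcal K(t)}|x|>\varepsilon(t)\sqrt t$ for all large $t$.*

*(ii) If it diverges, then almost surely $\max_{x\in\mathcal K(t)}|x|\le\varepsilon(t)\sqrt t$ for infinitely many $t$.*

*Remarks:* (1) In particular, almost surely, for any choice of $V(t)\in\mathcal K(t)$,
$$\liminf_{t\to\infty}\frac{|V(t)|\,(\log t)^{1/2}(\log\log t)^{\beta}}{\sqrt t}=\begin{cases}0&\text{if }\beta\le1,\\ \infty&\text{if }\beta>1.\end{cases}$$

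(2) The walk spends on average a fraction of order $\varepsilon^2\log(1/\varepsilon)$ of the time interval $[0,t]$ within distance $\varepsilon\sqrt t$ of the origin. So (1.1) is the series one would expect for a point sampled uniformly along the trajectory, and resampled each time $t$ doubles.

(3) We have to estimate, up to constant factors, probabilities of order about $1/\log t$. A limit law for $V(t)/\sqrt t$ would not do this. The proof needs no fine asymptotics of $M(t)$, only its order of magnitude. In this respect it resembles the tightness argument of Dekking and Host (1991) for branching random walks.

Section 2 collects standard estimates. In Section 3 we cut the trajectory into an arm and a loop rooted at the favourite site. In Section 4 we state Proposition 1, which bounds the total weight of these loops, and deduce Theorem 1. Section 5 contains four lemmas and the proof of Proposition 1. Three auxiliary statements, called Side-lemmas, are proved in Section 6.

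The letters $C$ and $\gamma$ denote positive constants which may change from line to line. They are absolute unless we say otherwise. Non-integer times are rounded down.

## 2. Preparations.

Let $B(r):=\{x\in\mathbb Z^2:|x|<r\}$. Let $\sigma(r)$ be the first exit time from $B(r)$ and $\tau(r)$ the first entrance time into it. Let $G_R(x)$ be the expected number of visits to $0$ before $\sigma(R)$, starting from $x$.

We use the following classical facts. See Erdős and Taylor (1960) for $u(t)$, and Lawler (1991), Sections 1.2, 1.4, 1.6, 1.7 and Theorem 2.1.3 for the rest. First,
$$\sup_x\mathbf P(S(t)=x)\le\frac C{t+1},\qquad u(t):=\mathbf P\big(S(s)\ne0,\ 1\le s\le t\big)\asymp\frac1{\log(t+2)}.\tag{2.1}$$
For $r\ge2$, $R\ge2r$ and $r-1\le|x|\le R$,
$$\mathbf P_x\big(\sigma(R)<\tau(r)\big)=\frac{\log(|x|/r)+O(1/r)}{\log(R/r)},\tag{2.2}$$
$$G_R(0)\le C\log R,\qquad G_R(x)\le C\big(1+\log(R/|x|)\big),\qquad\sup_y\mathbf E_y\sigma(R)\le CR^2.\tag{2.3}$$
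For $r\ge 2$ and $R\ge8r$, uniformly in $z$,
$$\begin{aligned}\mathbf P_x\big(S(\sigma(R))=z\big)&=\big(1+O(\sqrt{r/R})\big)\,\mathbf P_y\big(S(\sigma(R))=z\big),&&|x|,|y|\le r,\\ \mathbf P_x\big(S(\tau(r))=z\big)&=\big(1+O(\sqrt{r/R})\big)\,\mathbf P_y\big(S(\tau(r))=z\big),&&|x|,|y|\ge R.\end{aligned}\tag{2.4}$$
Doob's inequality gives
$$\mathbf P(\sigma(R)\le t)\le\min\{t/R^2,\ Ct^2/R^4\}.\tag{2.5}$$

As in Tóth (2001) and Hao, Li, Okada and Zheng (2024), we classify events by the value of the maximal local time. Put
$$T_m:=\min\{t:M(t)=m\},\qquad X_m:=S(T_m),\qquad N_m:=\mathbf E\,T_m.$$
Then $\mathcal K(T_m)=\{X_m\}$.

**Side-lemma 1.** *For all large $m$, all $t\ge0$ and all stopping times $\zeta$,*
$$\mathbf P(T_m>t)\le Ce^{-\gamma t/N_m},\qquad \mathbf P(T_m\le\zeta)\le\mathbf E\zeta/N_m,\tag{2.6}$$
$$\log N_m\asymp\sqrt m,\qquad\mathbf P\big(T_m\le e^{\gamma\sqrt m}\big)\le Ce^{-\sqrt m},\tag{2.7}$$
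$$\mathbf P\big(L(N_m^{1/4},0)\ge 1+3\sqrt m\big)\ge\gamma,\qquad N_{m'}\le CN_m\ \text{ for }m'\le m+3\sqrt m.\tag{2.8}$$

Finally, let $\varphi(\varepsilon):=\varepsilon^2\log(e+1/\varepsilon)$. This function is increasing on $(0,\infty)$, and $\varphi(a\varepsilon)\le a^2\varphi(\varepsilon)$ for $a\ge1$. The series (1.1) converges if and only if $\sum_t\varphi(\varepsilon(t))/t$ does.

## 3. Loop Representation.

Call $t$ a *ladder time of height $k$* if $S(t)\in\mathcal K(t)$ and $M(t)=k$. For such $t$, let $s$ be the time of the first visit to $S(t)$. The *loop* and the *arm* of $t$ are the paths
$$\big(S(s+i)-S(s)\big)_{0\le i\le t-s}\qquad\text{and}\qquad\big(S(s-i)-S(s)\big)_{0\le i\le s}.$$
The arm never returns to $0$, and it ends at $-S(t)$. Define
$$w_k(n):=\mathbf P\big(S(n)=0,\ L(n,0)=M(n)=k\big).$$
For deterministic $s$ and $t$ the two paths are independent simple random walks. Hence, for any set $\Gamma$ of paths of length $s$,
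$$\begin{aligned}&\mathbf P\big(s+n\text{ is a ladder time of height }k\text{ with arm in }\Gamma\big)\\&\qquad\le w_k(n)\,\mathbf P\big(S[0,s]\in\Gamma,\ L(s,0)=1,\ M(s)\le k\big).\end{aligned}\tag{3.1}$$

Let $l$ be large, $N:=N_{l^2}$ and $l^2\le k\le(l+2)^2$. For $s\ge N^{1/4}$ and $r\ge1$,
$$\mathbf P\big(L(s,0)=1,\ M(s)\le k,\ |S(s)|\le r\big)\le\frac Cl\,e^{-\gamma s/N}\min\{1,r^2/s\}.\tag{3.2}$$
The three factors come from the three thirds of $[0,s]$. In the first there is no return to $0$, and $\log s\ge\gamma l$. In the second no site is visited $(l+3)^2$ times, and we use (2.6) and (2.8). In the last we use the local bound in (2.1).

Let $Z_k(\varepsilon)$ be the number of ladder times $t$ of height $k$ with $|S(t)|\le\varepsilon\sqrt{t+N}$. We claim that for $\varepsilon\ge N^{-1/4}$,
$$\mathbf E Z_k(\varepsilon)\le\frac Cl\,\varphi(\varepsilon)\,W_k,\qquad\text{where }W_k:=\sum_n(N+n)\,w_k(n).\tag{3.3}$$
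Apply (3.1) and (3.2) with $r^2=\varepsilon^2(s+n+N)\le\varepsilon^2N(1+n/N)(1+s/N)$. For fixed $n$, the sum over $s$ is at most $w_k(n)$ times
$$N^{1/4}+1+\frac Cl\Big(1+\frac nN\Big)\sum_{s\ge1}\Big(1+\frac sN\Big)e^{-\gamma s/N}\min\Big\{1,\frac{\varepsilon^2N}s\Big\}\le\frac Cl(N+n)\varphi(\varepsilon).$$
This proves (3.3).

## 4. Proof of Theorem 1.

Both parts of the theorem rest on the following bounds.

**Proposition 1.** *Let $N=N_{l^2}$. For all large $l$,*
$$\sum_{k=l^2}^{(l+2)^2}W_k\le Cl^2.\tag{4.1}$$
*Moreover, for every $\eta>0$ there is a $\delta\in(0,\eta)$ such that for all large $l$,*
$$\sum_{k=l^2}^{(l+2)^2}\ \sum_{n\le\delta N}Nw_k(n)\le\eta l^2.\tag{4.2}$$

The proof is given at the end of Section 5.

### 4.1. The convergent case.

Put $\varepsilon_l:=\max\{\varepsilon(\lceil e^{\gamma l}\rceil),1/l\}$, with $\gamma$ from (2.7). By monotonicity, $\sum_l\varphi(\varepsilon_l)<\infty$. Let $U_l$ be the event that there exist $t$ and $x\in\mathcal K(t)$ with
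$$l^2\le M(t)<(l+1)^2,\qquad|x|\le\varepsilon_l\sqrt t.$$
By (2.7), almost surely $T_{l^2}>e^{\gamma l}$ for large $l$. So it suffices to prove that $\mathbf P(U_l)\le C\varphi(\varepsilon_l)$ for large $l$. Note that $\varepsilon_l\ge N^{-1/4}$ for such $l$.

For $i\ge0$, let $\zeta_i$ be the first ladder time $t$ with height in $[l^2,(l+1)^2)$ and $|S(t)|\le2^i\varepsilon_l\sqrt{t+N}$. Suppose $\zeta_i<\infty$. By (2.8), with conditional probability at least $\gamma$ the walk returns $l$ times to $S(\zeta_i)$ within $N^{1/4}$ steps. Then $M$ increases at least $l$ times during these steps. This creates $l$ ladder times of height at most $(l+2)^2$, at sites within distance $N^{1/4}\le\varepsilon_l\sqrt N$ of $S(\zeta_i)$. By (3.3) and (4.1),
$$\gamma l\,\mathbf P(\zeta_i<\infty)\le\sum_{k=l^2}^{(l+2)^2}\mathbf EZ_k(2^{i+1}\varepsilon_l)\le Cl\,4^i\varphi(\varepsilon_l).$$

Now let $t$ and $x$ be as in the definition of $U_l$. The last visit to $x$ up to time $t$ occurs at a ladder time $t'$ of height $M(t)$. Let $i\ge0$ be the least integer with $t-t'\le4^iN$. Then $t\le4^i(t'+N)$, so $\zeta_i\le t'$. If $i\ge1$, no site receives $(l+1)^2$ visits during the $4^{i-1}N$ steps after $\zeta_i$. The strong Markov property, (2.6) and (2.8) give
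$$\mathbf P(U_l)\le C\sum_{i\ge0}e^{-\gamma4^i}\,\mathbf P(\zeta_i<\infty)\le C\varphi(\varepsilon_l).$$
This proves (i).

### 4.2. The divergent case.

We shall fix, in this order, a large $A$, a small $\eta$, the corresponding $\delta$ of Proposition 1, a small $\varepsilon_0$, and a large $K$.

Let $l_i$ be the least $l$ with $N_{l^2}\ge K^i$, and put $t_i:=N_{l_i^2}$. By (2.8), $K^i\le t_i\le CK^i$ for large $i$. In particular $l_i$ is eventually strictly increasing if $K$ is large. In this subsection, put
$$\varepsilon_i:=\min\{\varepsilon_0,\sqrt\delta\,\varepsilon(\lceil At_i\rceil)\},\qquad d_i:=\varepsilon_i\sqrt{t_i}.$$
By monotonicity, $\sum_i\varphi(\varepsilon_i)=\infty$. From now on we use only large indices $i$ with $\varepsilon_i\ge1/i$. The series over these indices still diverges.

Apply Proposition 1 with $l=l_i$. Each of the conditions
$$W_{k}\le Cl_i,\qquad\sum_{n\le\delta t_i}t_iw_{k}(n)\le\eta l_i\tag{4.3}$$
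fails for at most $l_i$ of the $2l_i+1$ heights $k\in[l_i^2,(l_i+1)^2)$. Choose $k_i$ satisfying both. Let $G_i$ be the event that

(a) $|X_{k_i}|\le d_i$ and $\delta t_i\le T_{k_i}\le At_i$;

(b) the walk stays in $B(2A\sqrt{t_i})$ up to time $T_{k_i}$;

(c) for each $i'>i$, no site of $B(2A\sqrt{t_i})$ has received $k_{i'}$ visits by time $At_{i'}$.

On $G_i$, the inequality in Theorem 1(ii) holds at $t=T_{k_i}$.

*Pairs of events.* Let $i<i'$ and suppose that $G_i\cap G_{i'}$ occurs. By (c), $X_{k_{i'}}\notin B(2A\sqrt{t_i})$. By (b), this site is not visited up to time $T_{k_i}$, and $|X_{k_i}|\le|X_{k_{i'}}|$. Hence it is also the first site to receive $k_{i'}$ visits from the walk restarted at $T_{k_i}$. Its distance from the new starting point is at most $2d_{i'}$. The strong Markov property, (3.3) and (4.3) give
$$\mathbf P(G_i\cap G_{i'})\le\mathbf P(|X_{k_i}|\le d_i)\,\mathbf P(|X_{k_{i'}}|\le2d_{i'})\le C\varphi(\varepsilon_i)\varphi(\varepsilon_{i'}).\tag{4.4}$$

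*Single events.* To bound $\mathbf P(G_i)$ from below, we take a typical trajectory and move its starting point along the arm, close to the favourite site. We need two estimates.

**Side-lemma 2.** *For every $\eta>0$ there are $\beta>0$ and $\Lambda_0$ such that, if $t$ is large, $d\ge t^{1/5}$ and $\Lambda:=\log(t/d^2)\ge\Lambda_0$, then*
$$\mathbf P\big(L(t,0)=1,\ \#\{s\le t:|S(s)|\le d\}<\beta d^2\Lambda\big)\le\eta/\log t.$$

**Side-lemma 3.** *For large $m$, $A\ge1$ and $1\le r\le\sqrt{N_m}$,*
$$\mathbf P\Big(\max_{x\in B(r)}L(AN_m,x)\ge m\Big)\le CA\exp\Big(-\sqrt{\log(\sqrt{N_m}/r)}\Big).$$

Write $T=T_{k_i}$ and $X=X_{k_i}$, and let $s$ be the time of the first visit to $X$. Let $\Omega_i$ be the event that

1. $T\le At_i<\sigma(A\sqrt{t_i})$;
2. $s\ge\delta t_i$ and $T-s\ge\delta t_i$;
3. at least $\beta d_i^2\log(1/\varepsilon_i)$ times $v\le s$ satisfy $|S(v)-X|\le d_i$;
4. for each $i'>i$, no site of $B(3A\sqrt{t_i})$ has received $k_{i'}$ visits by time $2At_{i'}$.

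Condition 1 fails with probability at most $Ce^{-\gamma A}+1/A$, by (2.5), (2.6) and (2.8).

We have $\sum_{s\le t}u(s)\le Ct/l_i$ for $t\ge\sqrt{t_i}$. So, by (3.1) and (4.3), the probability that 1 holds and 2 fails is at most $C\delta+CA\eta\le CA\eta$.

If $\varepsilon_0$ is small, Side-lemma 2 applies to the arm with $t=\lfloor\delta t_i\rfloor$ and $d=d_i$, and then $\Lambda\ge\log(1/\varepsilon_i)$. By (3.1) and (4.3), the probability that 1 and 2 hold and 3 fails is at most
$$\frac{Cl_i}{t_i}\cdot At_i\cdot\frac{C\eta}{l_i}\le CA\eta.$$

By Side-lemma 3, condition 4 fails with probability at most
$$CA\sum_{q\ge1}\exp\Big(-\sqrt{\log(K^{q/2}/(CA))}\Big),$$
which tends to $0$ as $K\to\infty$. We can therefore fix the parameters so that $\mathbf P(\Omega_i)\ge1/2$ for large $i$.

Suppose that $\Omega_i$ occurs, and let $v$ be one of the times in condition 3. Deleting the first $v$ steps removes no visit to $X$ and increases no local time. So the walk $S(v+\cdot)-S(v)$ first reaches maximal local time $k_i$ at time $T-v$, at the site $X-S(v)$. By conditions 1–4, this walk satisfies (a), (b) and (c). For each deterministic $v$ it has the law of $S$. Summing over $v\le At_i$, we get
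$$(At_i+1)\,\mathbf P(G_i)\ge\tfrac12\beta d_i^2\log(1/\varepsilon_i).$$
Thus $\mathbf P(G_i)\ge c\,\varphi(\varepsilon_i)$, where $c>0$ depends only on the parameters.

Hence $\sum_i\mathbf P(G_i)=\infty$, and by (4.4) the ratios $\mathbf P(G_i\cap G_{i'})/(\mathbf P(G_i)\mathbf P(G_{i'}))$, $i\ne i'$, are bounded. By the lemma of Kochen and Stone (1964), infinitely many $G_i$ occur with positive probability.

It remains to apply a zero-one law. By (i), the favourite sites tend to infinity almost surely. Permuting the first $q$ steps changes the local times at times $t\ge q$ only in $B(q+1)$. So the original and the permuted walk almost surely have the same favourite sites at all large times. By the Hewitt–Savage law, the event in (ii) has probability $0$ or $1$, hence $1$.

∎ (Theorem 1)

## 5. Technical Lemmas.

Throughout this section $m$ is large, and
$$N:=N_m,\qquad\rho:=\sqrt N,\qquad r_j:=\rho e^{-j^2},\qquad J:=\lfloor\sqrt{\log\rho}\rfloor-2.$$
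From these definitions and (2.7),
$$m\asymp J^4,\qquad N\le e^{3J^2},\qquad e^{2J}\le r_{J+1}\le r_J\le e^{7J}.\tag{5.1}$$
We consider *levels* $j$ with $j_*\le j\le J$, where $j_*$ is a sufficiently large absolute constant.

At level $j$, cut the walk into consecutive pieces $I_0,O_1,I_1,O_2,\dots$. An *inner piece* $I_q$ runs until the next exit from $B(r_j)$. An *outer piece* $O_q$ runs until the next entrance into $B(r_{j+1})$. Consecutive pieces share an endpoint. By (2.2), for $R\ge r_{j-1}$,
$$\mathbf P\big(O_q\text{ leaves }B(R)\,\big|\,I_0,O_1,\dots,I_{q-1}\big)=\frac{2j+1}{\log(R/r_{j+1})}+O(e^{-2J}).\tag{5.2}$$

A *loop* is a nearest neighbour path $\omega=(\omega_0,\dots,\omega_n)$ with $\omega_0=\omega_n=0$. It has length $|\omega|=n$, weight $4^{-n}$, and local times $\lambda(x):=\#\{0\le i<n:\omega_i=x\}$. For $0\le i<n$, the re-rooted loop is $\omega^{(i)}:=(\omega_{(i+q)\bmod n}-\omega_i)_{0\le q\le n}$. The map
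$$(\omega,i)\mapsto(\omega^{(i)},\,-i\bmod n)\tag{5.3}$$
is a weight preserving bijection. This is the usual symmetry of the loop measure; see Lawler and Limic (2010), Chapter 9.

For a set of loops, let $\mathbf Q$ denote the total weight of its members with $m\le\lambda(0)\le3m$. Thus $\mathbf Q$ is the sum, over $m\le k\le3m$, of the laws of the walk stopped at its $k$-th return to $0$. Let $\nu_j$ be the number of outer pieces of level $j$ in the loop. Then $\nu_j\ge1$ if and only if the loop leaves $B(r_j)$. Put
$$E:=\{\lambda(x)<\lambda(0)\text{ for all }x\ne0\},\qquad F_j:=\{\lambda(x)<\lambda(0)\text{ for all }x\in B(r_{j+1})\setminus\{0\}\}.$$
Clearly $E\subset F_{j-1}\subset F_j$.

Our main task is to show that $\mathbf Q(E)\le Cm/N$. For loops of diameter at least of order $\rho$, this follows from re-rooting. For a smaller loop, we find the innermost level at which $\nu_j\le\theta j^3$, with $\theta$ a small constant, and resample the outer pieces of that level. There are enough of them to make the loop large. There are too few of them to create a second site with $m$ visits, except on a set of small weight.

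### 5.1. Decoupling.

The *record* of an inner piece is the sequence of its positions, with each maximal stretch outside $B(r_{j+1})$ replaced by a symbol $*$. The record of an outer piece is defined in the same way, with the stretches inside $B(r_j)$ replaced. For given $\nu$, an event is *inner* if it is determined by the records of $I_0,\dots,I_\nu$. It is *outer* if it is determined by the records of $O_1,\dots,O_\nu$.

For the walk stopped at its $k$-th return to $0$, the event $\{\nu_j=\nu\}$ is inner. On this event, the inner records determine the local times in $B(r_{j+1})$ and all $\nu_i$ with $i>j$. The outer records determine the local times outside $B(r_j)$ and all $\nu_i$ with $i<j$.

The next lemma is a variant of the decoupling estimates of Rosen (2005) and Dembo, Peres, Rosen and Zeitouni (2006).

**Lemma 1.** *Let $\nu\ge1$, let $\mathcal A$ be inner and let $\mathcal B$ be outer. Then*
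$$\mathbf P(\mathcal A\cap\mathcal B)=\exp\big(O(\nu e^{-j/2})\big)\,\mathbf P(\mathcal A)\,\mathbf P(\mathcal B).$$
*Consequently, for an inner set of loops $\mathcal A\subset\{\nu_j=\nu\}$,*
$$\mathbf Q(\mathcal A\cap\mathcal B)=\exp\big(O(\nu e^{-j/2})\big)\,\mathbf Q(\mathcal A)\,\mathbf P(\mathcal B).\tag{5.4}$$

*Proof.* Put $g:=\sqrt{r_jr_{j+1}}$ and $\pi(z):=\mathbf P(S(\sigma(r_j))=z)$. For $g\le|y|<g+1$, let $p(y):=\mathbf P_y(\sigma(r_j)<\tau(r_{j+1}))$. By (2.2), $p(y)\ge1/3$. From $\mathbf P_y(S(\sigma(r_j))=z)$ subtract the contribution of the paths which enter $B(r_{j+1})$ first, and apply (2.4) to both terms. This gives
$$\mathbf P_y\big(\sigma(r_j)<\tau(r_{j+1}),\ S(\sigma(r_j))=z\big)=p(y)\,\pi(z)\big(1+O(e^{-j/2})\big).$$

Cut an inner piece at its first exit from $B(g)$ after its last visit to $B(r_{j+1})$. The first portion determines the record. The second portion is an arbitrary path from the cutting point to the complement of $B(r_j)$ which avoids $B(r_{j+1})$. Summing over the first portions, we obtain, for every starting point $x$,
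$$\mathbf P_x(\text{record}=\xi,\ \text{endpoint}=z)=\mathbf P_x(\text{record}=\xi)\,\pi(z)\big(1+O(e^{-j/2})\big).$$
The same holds for an outer piece, with $\pi$ replaced by the entrance law into $B(r_{j+1})$ from a fixed point outside $B(r_j)$. Here we cut at the first entrance into $B(g)$ after the last visit to the complement of $B(r_j)$, and use the second line of (2.4).

Multiply these relations and sum over the endpoints. The joint law of the $2\nu+1$ records is then within a factor $\exp(O(\nu e^{-j/2}))$ of a product probability measure. This proves the first assertion. The second follows by summing over $k\in[m,3m]$.

∎ (Lemma 1)

The error factor in (5.4) is bounded above and below when $\nu\le Cj^3$. For all $\nu$ it is $\exp(O(\nu/j))$.

### 5.2. An a priori bound.

**Lemma 2.** *For $j_*\le j\le J$ and $\nu\ge1$,*
$$\mathbf Q(F_j,\ \nu_j=\nu)\le C\,\frac mN\exp\Big(\frac{j^2}2+\frac{C\nu}j\Big).$$

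*Proof.* Let $R:=r_je^{j^2/10}$. Let $\mathcal B$ be the outer event that $O_1,\dots,O_\nu$ stay in $B(R)$ and $O_1$ spends time at least $r_j^2$ outside $B(r_j)$.

By (5.2), each outer piece leaves $B(R)$ with conditional probability at most $21/j$, and $O_1$ leaves $B(r_{j-1})$ with probability at least $1/2$. After leaving $B(r_{j-1})$, the walk stays outside $B(r_j)$ for $\lceil r_j^2\rceil$ steps with probability $1-O(e^{-j})$, by (2.5). So $\mathbf P(\mathcal B)\ge\gamma e^{-C\nu/j}$.

Let $\Sigma$ be the total weight of the pairs $(\omega,i)$ such that $\omega\in F_j$, $m\le\lambda(0)\le3m$, $\omega$ stays in $B(R)$, and $|\omega_i|\ge r_j$. By (5.4),
$$\Sigma\ge\gamma r_j^2e^{-C\nu/j}\,\mathbf Q(F_j,\ \nu_j=\nu).\tag{5.5}$$

Let $(\omega',i')$ be the image of such a pair under (5.3). The loop $\omega'$ stays in $B(2R)$. The site $x=\omega'_{i'}$ lies in $B(R)\setminus B(r_j)$. It is visited between $m$ and $3m$ times by $\omega'$, and strictly more often than any other site of $x+B(r_{j+1})$. Two sites with this last property are at distance at least $r_{j+1}$. So, given $\omega'$, there are at most $Cm(R/r_{j+1})^2$ possible values of $i'$.

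Let $T'\ge T_m$ be the first time at which a site outside $B(r_j)$ has received $m$ visits. By (2.3) and (2.6), the total weight of the possible loops $\omega'$ is at most
$$\sum_n\mathbf P\big(S(n)=0,\ T'\le n<\sigma(2R)\big)\le\mathbf P\big(T_m\le\sigma(2R)\big)\max_{|x|\ge r_j}G_{2R}(x)\le C\frac{R^2}Nj^2.$$
Hence
$$\frac\Sigma{r_j^2}\le C\frac mN\,\frac{j^2R^4}{r_j^2r_{j+1}^2}\le C\frac mN\,j^2e^{2j^2/5+4j}\le C\frac mNe^{j^2/2}.$$
Together with (5.5), this proves the lemma.

∎ (Lemma 2)

### 5.3. Crossings at the outer levels.

Let $\mathcal C$ be the event that the pieces $O_1,\dots,O_\nu$ of level $j$ stay in $B(\rho)$. For $i<j$, let $Y_i$ be the number of outer pieces of level $i$ which they contain.

**Lemma 3.** *There is an absolute constant $c_0\ge4$ with the following property. Let $0<\theta<1$, $j_*\le i<j\le J$ and $\theta j^3/4\le\nu\le\theta j^3$. Put $\kappa:=(j/(j+1))^{2\nu}$. Then, for large $m$,*
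$$\mathbf P(\mathcal C)\ge\tfrac34\kappa,\qquad\mathbf P(Y_i=0)\le2\kappa e^{-\theta i^2/8},\qquad\mathbf P\big(\mathcal C,\ Y_i>c_0\theta i^3\big)\le2\kappa e^{-\theta i^2}.$$

*Proof.* There are at most $J^3$ pieces, so the errors in (5.2) contribute a factor $1+o(1)$ in total. One piece stays in $B(\rho)$ with conditional probability $j^2/(j+1)^2+O(e^{-2J})$. This gives the first bound.

Put $\Delta:=(j+1)^2-i^2$. Up to the same error, one piece stays in $B(r_i)$ with conditional probability
$$\frac{j^2-i^2}\Delta=\frac{j^2}{(j+1)^2}\cdot\frac{1-i^2/j^2}{1-i^2/(j+1)^2}\le\frac{j^2}{(j+1)^2}\Big(1-\frac{i^2}{2j^3}\Big).$$
This gives the second bound.

For the third, consider one piece with an arbitrary starting point. Let $Y$ be its contribution to $Y_i$, and let $\mathcal C_1$ be the event that it stays in $B(\rho)$. For $y\ge1$, the event $\mathcal C_1\cap\{Y\ge y\}$ requires the following passages, whose probabilities we bound by (2.2):

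- one from radius $r_j$ to $r_i$ before reaching $r_{j+1}$, with probability at most $Cj/\Delta$;
- $y$ from $r_i$ to $r_{i+1}$ before reaching $\rho$, each with probability at most $e^{-1/i}$;
- between these, $y-1$ from $r_{i+1}$ to $r_i$ before reaching $r_{j+1}$, each with probability at most $e^{-i/\Delta}$;
- a last one from $r_{i+1}$ to $r_{j+1}$ before reaching $\rho$, with probability at most $Ci^2/j^2$.

Since $i\le\Delta$, the strong Markov property gives
$$\mathbf P(\mathcal C_1,\ Y\ge y)\le\frac{Ci^2}{j\Delta}\exp\Big(-\frac yi-\frac{yi}\Delta\Big).$$
Therefore
$$\mathbf E\big(e^{Y/(2i)}-1;\,\mathcal C_1\big)\le\frac1{2i}\sum_{y\ge1}e^{y/(2i)}\,\mathbf P(\mathcal C_1,\ Y\ge y)\le\frac{Ci^2}{j(\Delta+2i^2)}\le\frac{Ci^2}{j^3}.$$
Multiplying over the $\nu$ pieces, we get $\mathbf E(e^{Y_i/(2i)};\mathcal C)\le2\kappa e^{C\theta i^2}$. Markov's inequality finishes the proof, with $c_0:=2C+4$.

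∎ (Lemma 3)

### 5.4. A second site with $m$ visits.

For $j_*<i<J$, define
$$D_i:=(F_i\setminus F_{i-1})\cap\big\{1\le\nu_{i-1}\le c_0\theta(i-1)^3,\ \ 1\le\nu_{i+1}\le c_0\theta(i+1)^3\big\}.$$

**Lemma 4.** *If $\theta$ is a sufficiently small absolute constant, then $\mathbf Q(D_i)\le C(m/N)e^{-i^2/4}$.*

*Proof.* Put $\rho':=\rho e^{-i^2/2}$. By (5.2), an outer piece of level $i-1$ leaves $B(\rho')$ with conditional probability at most $4/i$. Each set $D_i\cap\{\nu_{i-1}=\nu\}$ is inner at level $i-1$. So (5.4) gives
$$\mathbf Q(D_i)\le Ce^{C\theta i^2}\,\mathbf Q\big(D_i,\ \omega\text{ stays in }B(\rho')\big).$$

Now work at level $i+1$. A loop counted on the right belongs to $F_{i+1}$. Its outer pieces stay in $B(\rho')$ and visit some site outside $B(r_{i+1})$ at least $m$ times. For a given value of $\nu_{i+1}$, this last statement is an outer event. For the walk $S$ it implies $T_m\le\sigma(\rho')$. By (2.3) and (2.6), its probability is at most $Ce^{-i^2}$. Using (5.4) and Lemma 2, we obtain
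$$\mathbf Q(D_i)\le Ce^{C\theta i^2-i^2}\sum_{1\le\nu\le c_0\theta(i+1)^3}\mathbf Q(F_{i+1},\ \nu_{i+1}=\nu)\le C\frac mN\,i^3\exp\Big(C\theta i^2-i^2+\frac{(i+1)^2}2\Big).$$
The constants do not depend on $\theta\in(0,1)$, so the lemma follows.

∎ (Lemma 4)

### 5.5. Proof of Proposition 1.

Take $m=l^2$.

*Step 1: the innermost level.* The first $m$ excursions from $0$ leave $B(r_J)$ independently, each with probability $1/G_{r_J}(0)\ge\gamma/J$. Each one that does so contributes to $\nu_J$. By (5.1), their expected number is at least $\gamma J^3$. Fix $\theta$ so small that Lemma 4 holds and that Chernoff's bound gives
$$\mathbf Q(\nu_J\le\theta J^3)\le3me^{-\gamma J^3}=o(m/N).\tag{5.6}$$

*Step 2: sudden drops.* An outer piece of level $j$ leaves $B(r_{j-1})$ with conditional probability at least $1/2$, and then it contains an outer piece of level $j-1$. So $\nu$ pieces contain fewer than $\nu/4$ pieces of level $j-1$ with probability at most $e^{-\gamma\nu}$. By (5.4) and Lemma 2,
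$$\mathbf Q\big(F_j,\ \nu_j>\theta j^3,\ \nu_{j-1}<\nu_j/4\big)\le C\frac mN\sum_{\nu>\theta j^3}e^{j^2/2+C\nu/j-\gamma\nu}\le C\frac mNe^{-j^2}\tag{5.7}$$
for $j_0\le j\le J$, where $j_0>j_*$ is a large absolute constant. We also require that
$$2e^{-\theta j_0^2/8}+2\sum_{i\ge j_0}e^{-\theta i^2}\le\tfrac14.\tag{5.8}$$

*Step 3: small loops.* We show that for each fixed $p\ge j_0$, as $m\to\infty$,
$$\mathbf Q(E,\ \nu_p=0)\le\frac mN\Big(Ce^{-\theta p^2/8}+o(1)\Big).\tag{5.9}$$
Consider a loop in $E$ with $\nu_p=0$ and $\nu_J>\theta J^3$. Let $j<J$ be the largest index with $\nu_j\le\theta j^3$. Then $j\ge p$. Either the event in (5.7) occurs at level $j+1$, or the loop belongs to
$$\mathcal A_j:=F_j\cap\{\nu_i>\theta i^3\text{ for }j<i\le J\}\cap\{\nu_{j+1}/4\le\nu_j\le\theta j^3\}.$$
In the second case $\nu_j>\theta j^3/4$, so $j>p$. In view of (5.6) and (5.7), it remains to bound $\sum_{p<j<J}\mathbf Q(\mathcal A_j,\ \nu_p=0)$.

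Put $\mathcal H_j:=\{1\le\nu_i\le c_0\theta i^3\text{ for }j_0\le i<j\}$, and fix $\nu\in[\theta j^3/4,\theta j^3]$. At level $j$, the set $\mathcal A_j\cap\{\nu_j=\nu\}$ is inner, while $\mathcal H_j$ and $\{\nu_p=0\}$ are given by outer events. By Lemma 3 and (5.8), the first outer event has probability at least $\kappa/2$. The second has probability at most $2\kappa e^{-\theta p^2/8}$. Apply (5.4) to both and sum over $\nu$:
$$\mathbf Q(\mathcal A_j,\ \nu_p=0)\le Ce^{-\theta p^2/8}\,\mathbf Q(\mathcal A_j\cap\mathcal H_j).\tag{5.10}$$

On $\mathcal A_j\cap\mathcal H_j$ we have $1\le\nu_i\le c_0\theta i^3$ for all $j_0\le i\le j+1$, since $c_0\ge4$. So either $F_{j_0}$ holds, or $D_i$ holds for some $i\in(j_0,j]$. The sets $\mathcal A_j$ are disjoint. Lemmas 2 and 4 therefore give
$$\sum_{p<j<J}\mathbf Q(\mathcal A_j\cap\mathcal H_j)\le\mathbf Q\big(F_{j_0},\ 1\le\nu_{j_0}\le c_0\theta j_0^3\big)+\sum_{j_0<i<J}\mathbf Q(D_i)\le C\frac mN.$$
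With (5.10), this proves (5.9).

*Step 4: large loops.* Let $\Phi$ be a set of loops of length $n$ which is invariant under re-rooting. For any $\omega$, at most $3m$ indices $i$ give a loop $\omega^{(i)}\in E$ with $\lambda(0)\le3m$. So (5.3) yields
$$\mathbf Q(E\cap\Phi)\le\frac{3m}n\,\mathbf P\big(S[0,n]\in\Phi\big).\tag{5.11}$$

A loop of diameter at least $r$ leaves $B(r/2)$ during one of its two halves. By time reversal, (2.5) and (2.1), such loops of length $n$ have total weight at most $Cn^{-1}\min\{1,n^2/r^4\}$. Hence
$$\mathbf Q\big(E,\ \nu_p\ge1,\ |\omega|=n\big)\le Cm\min\{n^{-2},r_p^{-4}\}.$$
Sum over $n$ and add (5.9). Taking first $p=j_0$, and then a general $p\ge j_0$, we get
$$\mathbf Q(E)\le C\frac mN,\qquad\mathbf Q\big(E,\ |\omega|\le2\delta N\big)\le\frac mN\Big(Ce^{-\theta p^2/8}+C\delta e^{4p^2}+o(1)\Big).\tag{5.12}$$

Next let $E':=E\cap\{\lambda(0)<(l+3)^2\}$. Loops of length $n$ with all local times below $(l+3)^2$ have total weight at most $Cn^{-1}e^{-\gamma n/N}$. This follows by applying (2.6) and (2.8) to the first half of the loop, and (2.1) to the second. So (5.11) gives
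$$\sum_{n>N}n\,\mathbf Q\big(E',\ |\omega|=n\big)\le Cm\sum_{n>N}\frac{e^{-\gamma n/N}}n\le Cm.\tag{5.13}$$

*Step 5: ties.* Take a loop counted by $w_k(n)$, with $l^2\le k\le(l+2)^2$. Append three excursions of length two, to three fixed distinct neighbours of $0$. The new loop has $\lambda(0)=k+2$, and $\lambda(x)\le k+1$ for $x\ne0$. So it belongs to $E'$. The operation is injective, whence
$$\sum_{k=l^2}^{(l+2)^2}w_k(n)\le4^6\,\mathbf Q\big(E',\ |\omega|=n+6\big).$$
Now (4.1) follows from (5.13) and the first bound in (5.12). The second bound in (5.12) gives (4.2), if we choose first $p$ large and then $\delta$ small.

∎ (Proposition 1)

## 6. Proof of the Side-Lemmas.

*Proof of Side-lemma 1.* Cut the walk into consecutive independent copies of $S[0,\zeta]$. The time $T_m$ comes no later than the end of the first copy which by itself visits some site $m$ times. Wald's identity gives $N_m\le\mathbf E\zeta/\mathbf P(T_m\le\zeta)$. The choice $\zeta=2m$ shows that $N_m<\infty$. With $\zeta=\lceil2N_m\rceil$, each copy succeeds with probability at least $1/2$. This proves (2.6).

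Summing over the time of the first visit to $X_m$, we find
$$\mathbf P(T_m\le t)\le(t+1)\big(1-u(t)\big)^{m-1}.$$
Take $t=e^{\gamma\sqrt m}$ with $\gamma$ small. By (2.1) this gives the second part of (2.7), and hence the lower bound on $\log N_m$. For $t=\lceil e^{\sqrt m}\rceil$ we have $\mathbf P(T_m\le mt)\ge(1-u(t))^m\ge e^{-C\sqrt m}$. So (2.6) gives $N_m\le e^{C\sqrt m}$.

The first $\lceil3\sqrt m\rceil$ excursions from $0$ all last at most $N_m^{1/8}$ steps with probability at least $(1-C/\sqrt m)^{\lceil3\sqrt m\rceil}\ge\gamma$. This proves the first part of (2.8). Applying it after time $T_m$ gives $\mathbf P(T_{m'}\le3N_m)\ge\gamma/2$. Now (2.6) gives $N_{m'}\le CN_m$.

∎ (Side-lemma 1)

*Proof of Side-lemma 2.* The probability of no return to $0$ in the first $t^{1/5}/4$ steps is at most $C/\log t$. After these steps the walk is still in $B(d/2)$. It is therefore enough to show the following: starting anywhere in $B(d/2)$, the walk spends at least $\beta d^2\Lambda$ of its first $t/2$ steps in $B(d)$, except with probability $\eta/C$.

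Put $R:=de^{\Lambda/4}$ and $q:=\lceil32\beta\Lambda\rceil$, and consider the successive passages from $B(d/2)$ to the complement of $B(d)$.

- By (2.3), $\sigma(R)>t/2$ with probability at most $Ce^{-\Lambda/2}$.
- By (2.2), fewer than $q$ passages occur before $\sigma(R)$ with probability at most $Cq/\Lambda$.
- By (2.5), each passage lasts more than $d^2/8$ steps with conditional probability at least $1/2$. So at least $q/4$ of the first $q$ passages do, except with probability $e^{-\gamma q}$.

Outside these three exceptional events, the time spent in $B(d)$ is at least $qd^2/32\ge\beta d^2\Lambda$. Choose first $\beta$ small and then $\Lambda_0$ large.

∎ (Side-lemma 2)

*Proof of Side-lemma 3.* We use the notation of Section 5. Let $j:=\min\{J,\lfloor\sqrt{\log(\rho/r)}\rfloor-1\}$, so that $j\ge\sqrt{\log(\rho/r)}-3$. It suffices to prove the bound $CAe^{-j}$, and we may assume $j\ge j_*$. Note that $B(r)\subset B(r_{j+1})$.

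Put $\nu:=j^2$ and $\rho':=\rho e^{-j^2/2}$. Let $\mathcal A$ be the inner event that $I_0,\dots,I_\nu$ visit some site of $B(r_{j+1})$ at least $m$ times. Let $\mathcal B$ be the outer event that $O_1,\dots,O_\nu$ stay in $B(\rho')$. By (5.2), $\mathbf P(\mathcal B)\ge e^{-Cj}$. On $\mathcal A\cap\mathcal B$ we have $T_m\le\sigma(\rho')$. Lemma 1, (2.3) and (2.6) give
$$\mathbf P(\mathcal A)\le Ce^{Cj-j^2}\le Ce^{-j}.$$

By (5.2), all of $O_1,\dots,O_\nu$ stay in $B(\rho e^j)$ with probability at most $(1-1/j)^\nu\le e^{-j}$. By (2.5), $\mathbf P(\sigma(\rho e^j)\le AN)\le Ae^{-2j}$. Outside these two events, $O_\nu$ ends after time $AN$. In that case the event in the side-lemma implies $\mathcal A$.

∎ (Side-lemma 3)
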